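\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Stochastic homogenization of interfaces\\ without coercivity or controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
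We consider fronts with level set Hamiltonian $a(y)h(p,y)$, where $a$ changes sign and $h$ is an arbitrary convex, positively homogeneous function of $p$. The velocity may thus vanish, change sign, or be dominated by a compressible drift. We prove that every such medium with a finite range of dependence homogenizes once an arbitrarily small fraction of the unit cells is turned, at random, into positive or negative inclusions, for all but countably many proportions of the two kinds. No controllability, connectivity, symmetry or positive association is assumed. Almost surely, the solutions converge in $L^\infty$-weak $\star$ to a convex combination of the initial datum and of the solutions of two effective equations. Wherever the front is not trapped, it spreads at linear speed in a solid cone of directions. An example shows that the inclusions cannot be omitted.
\end{abstract}

\maketitle

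{\bf Keywords:} stochastic homogenization, non-coercive Hamilton--Jacobi equations, front propagation, G-equation, directed percolation.

{\bf AMS Classification:} 35B27, 35F21, 49L25, 60K35.

\section{Introduction}

This paper concerns the large scale motion of interfaces in a random medium when the normal velocity is allowed to vanish, to change sign and to degenerate in some directions. The level set formulation is
\begin{equation}\label{eq:HJ}
\begin{cases}
u^\eps_t+a\big(\frac x\eps\big)\,h\big(Du^\eps,\frac x\eps\big)=0&\text{in }\R^n\times(0,\infty),\\
u^\eps=u_0&\text{on }\R^n\times\{0\},
\end{cases}
\end{equation}
where $n\ge2$, $u_0$ is uniformly continuous, and $h$ is convex and positively $1$-homogeneous in the gradient. Neither $a$ nor $h$ has a sign. There are two model cases. For $h=|p|$ we get the motion with sign-changing velocity of Ciomaga, Souganidis and Tran \cite{CST}. For $a\equiv1$ and $h=|p|+V(y)\cdot p$ we get the G-equation with an arbitrary drift.

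For convex coercive Hamiltonians, homogenization was proved by Souganidis \cite{S} and by Rezakhanlou and Tarver \cite{RT} using the subadditive ergodic theorem. Without coercivity the travel time between two points is often infinite, and the existing results rely on a structure that compensates for this. For $h=|p|$, Cardaliaguet, Lions and Souganidis \cite{CLS} settled the periodic case, and \cite{CST} treats random media under hypotheses on the components of $\{a\ne0\}$. Related results on percolation clusters are due to Garet and Marchand \cite{GaM} and Cerf and Th\'eret \cite{CT} for independent edges, and to Drewitz, R\'ath and Sapozhnikov \cite{DRS} under a local uniqueness hypothesis. The G-equation homogenizes if the drift is incompressible (Cardaliaguet and Souganidis \cite{CS}) or has small divergence (Cardaliaguet, Nolen and Souganidis \cite{CNS}, Cooperman \cite{Co}). Davini, Saona and Ziliotto \cite{DSZ} handle non-convex, non-coercive Hamiltonians whose dynamics always advance in a fixed direction. Most recently, Fischer and Ingmanns \cite{FI1,FI2} allowed both curvature and a sign-changing forcing. They assume an effective minimum speed, for which they give a criterion in the plane.

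We show that homogenization is generic without any hypothesis of this kind. Take any pair of coefficients with a finite range of dependence, and any $q>0$. Turn each unit cell, independently, into a positive inclusion with probability $q\lambda$ and into a negative one with probability $q(1-\lambda)$. Then, for all but countably many $\lambda$ and almost surely,
\[
u^\eps\stackrel{*}{\rightharpoonup}\theta_0u_0+\theta_+\ovl u_++\theta_-\ovl u_-,
\]
where $\ovl u_\pm$ solve Hamilton--Jacobi equations with deterministic Hamiltonians, one convex and one concave. Here $\theta_0$ is the density of the points whose characteristics are confined to a bounded set. Almost every other point has a domain of dependence that grows linearly, with a deterministic limit shape of nonempty interior. To our knowledge this is the first homogenization theorem for a general class of fronts in static random media in which the characteristics can be neither reversed nor controlled, and follow no prescribed direction. Some perturbation is necessary: Section \ref{sec:ex} contains a finite range medium without inclusions for which the theorem fails.

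Since the dynamics are irreversible, there are no clusters and no symmetric metric, and we do not use the subadditive ergodic theorem. We define the limit shape $W$ through the fastest paths found anywhere in a large region, which makes the upper bound easy. The exposed points of $W$ are realized by many almost straight paths. These paths may have zero density, and the main task is to reach them from a typical point and to join them. We do so with an exploration that advances at a rate given by the \emph{expected size of a minimal cut}. This quantity is subadditive in the family of paths, and that property replaces the FKG inequality. A fixed point argument then produces $n$ independent directions of motion, which replaces symmetry.

Several ingredients come from percolation theory. Seeds, sprinkling and dynamic renormalization are those of Grimmett and Marstrand \cite{GM} and Bezuidenhout and Grimmett \cite{BG}. Symmetry assumptions were relaxed, for positively associated models, by Bezuidenhout and Gray \cite{BGr} and by Martineau and Tassion \cite{MT}, who also adapt the blocks to the model. Counting the connections to the boundary of an explored set is central in Duminil-Copin and Tassion \cite{DCT}, and in the recent proof of supercritical sharpness by Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}. Lemma \ref{lem:cut} is an argument of \cite{ACCFR}. Proposition \ref{prop:straight} is inspired by the straight runs of Aizenman and Burchard \cite{AB}, and Lemma \ref{lem:frame} by Forster's isotropic position \cite{Fo}.

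\subsection*{The organization of the paper}
Section \ref{sec:ass} contains the assumptions and the theorems, and Section \ref{sec:ex} the examples. Section \ref{sec:metric} defines the limit shape and studies the fastest paths. The shape theorem is proved in Section \ref{sec:shape}. The effective Hamiltonians are identified in Section \ref{sec:H}, and Section \ref{sec:proof} completes the proof of homogenization.

\subsection*{Notations}
We write $B_r(x)$ for an open ball, $B_r=B_r(0)$ and $\mathbf e=e_1+\dots+e_n$. A site $z\in\Z^n$ is identified with the cell $Q_z=z+[0,1]^n$. The cube $Q(z,R)$ is the union of the cells $Q_y$ with $|y-z|_\infty\le R$, and $K^R=\bigcup_{z\in K}Q(z,R)$ for $K\subset\Z^n$. The positive constants $c_n,C_n$ depend only on $n$ and may change from line to line.

\section{Assumptions and Main Results}\label{sec:ass}

\subsection*{The assumptions}
On a complete probability space we are given a random \emph{background} $a_0:\R^n\to[-1,1]$, $h_0:\R^n\times\R^n\to\R$, and random \emph{colors} $(\sigma_z)_{z\in\Z^n}$. We assume the following.
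\begin{enumerate}
\item[(A1)] The law of the background is invariant under integer translations of $y$. Its restrictions to two sets are independent whenever their distance exceeds a fixed constant.
\item[(A2)] The function $h_0(\cdot,y)$ is convex and positively $1$-homogeneous. For a constant $L$, the function $a_0$ is $L$-Lipschitz, $|h_0(p,y)|\le L|p|$ and $|h_0(p,y)-h_0(p,y')|\le L|p||y-y'|$.
\item[(A3)] The colors are independent of each other and of the background. They equal $1$, $-1$, $0$ with probabilities $q\lambda$, $q(1-\lambda)$, $1-q$, where $q\in(0,1]$ and $\lambda\in(0,1)$.
\end{enumerate}
Let $D_\pm$ be the union of the cells of color $\pm1$, and let
\[
d_\pm(y)=\min\{\dist(y,\R^n\setminus D_\pm),1\}-\min\{\dist(y,D_\pm),1\}.
\]
Fix $b\ge0$ such that $h_0+b|p|\ge c_0|p|$ for a constant $c_0>0$. One can always take $b=L+1$. The coefficients of \eqref{eq:HJ} are
\begin{equation}\label{eq:coef}
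a=\max\{d_+,\min\{a_0,-d_-\}\},\qquad h=h_0+b\max\{d_+,d_-,0\}\,|p|.
\end{equation}
They coincide with the background outside a set of density at most $3^nq$.

Let $\cK(y)$ be the compact convex set with support function $h(\cdot,y)$. A \emph{trajectory} is a Lipschitz curve with $\dot\gamma\in-a(\gamma)\cK(\gamma)$ a.e. Let $U_\pm$ be the set of points $y$ with $\pm a(y)>0$ such that the union of the trajectories starting at $y$ is unbounded. Put $U_0=\R^n\setminus(U_+\cup U_-)$ and $\theta_i=\bE|U_i\cap Q_0|$ for $i\in\{0,+,-\}$.

\subsection*{The main results}
As in \cite{CST}, $\cS^+$ denotes the Lipschitz functions on $\R^n$ with $\liminf_{|y|\to\infty}w(y)/|y|\ge0$, and $\cS^-=-\cS^+$.

\begin{theorem}[The effective Hamiltonians]\label{thm:H}
Assume {\rm(A1)--(A3)}. For each $q\in(0,1]$ there is a countable set $\mathcal N\subset(0,1)$ such that the following holds for $\lambda\notin\mathcal N$. If $\theta_\pm>0$, there is a deterministic compact convex set $W_\pm$, containing $0$ and with nonempty interior, such that almost surely, for all $p$,
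\begin{align}
\ovl H_+(p)&:=\max_{v\in W_+}(-p\cdot v)=\inf_{w\in\cS^-}\esssup_{y\in\R^n}\ \max\{a(y),0\}\,h(p+Dw,y),\label{eq:infsup}\\
\ovl H_-(p)&:=\min_{v\in W_-}(-p\cdot v)=\sup_{w\in\cS^+}\essinf_{y\in\R^n}\ \min\{a(y),0\}\,h(p+Dw,y),\notag
\end{align}
respectively. If $h_0$ is even in $p$, then $\pm\ovl H_\pm$ is a norm.
\end{theorem}

Let $\ovl u_\pm$ solve $\ovl u_t+\ovl H_\pm(D\ovl u)=0$ with initial datum $u_0$, and let $\ovl u_0(x,t)=u_0(x)$. Indices $i$ with $\theta_i=0$ are omitted in the next statement.

\begin{theorem}[Homogenization]\label{thm:main}
Assume {\rm(A1)--(A3)} and let $\lambda\notin\mathcal N$. Almost surely, for all uniformly continuous $u_0$, all $R,T>0$ and $i\in\{0,+,-\}$,
\begin{equation}\label{eq:strong}
\lim_{\eps\to0}\int_{B_R\cap\eps U_i}\ \sup_{0\le t\le T}|u^\eps(x,t)-\ovl u_i(x,t)|\,dx=0 .
\end{equation}
Moreover $\pm(u^\eps-\ovl u_\pm)\ge-o(1)$ uniformly on $\{x\in B_R:\pm a(x/\eps)>0\}\times[0,T]$, and
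\[
u^\eps\stackrel{*}{\rightharpoonup}\theta_0u_0+\theta_+\ovl u_++\theta_-\ovl u_-\quad\text{in }L^\infty(B_R\times(0,T)).
\]
\end{theorem}

The set $\mathcal N$ consists of the discontinuities of certain monotone functions of $\lambda$. We do not know whether it can be nonempty.

\subsection*{Some preliminary results}
Solutions are understood in the viscosity sense; we refer to \cite{BCD} for uniqueness and for control formulas. We shall use two standard Peierls estimates.

\begin{lemma}\label{lem:animal}
For all $\nu>0$ and $k\in\N$ there is $\delta>0$ with the following property. Let $X\subset\Z^n$ be a random set whose restrictions to sets at distance more than $k$ are independent, with $\bP[z\in X]\le\delta$ for all $z$. Then almost surely, for each $R$ and all large $j$, every connected set of at most $j$ sites in $B_{Rj}$ contains at most $\nu j$ sites of $X$.
\end{lemma}

\begin{proof}
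It suffices to consider connected sets of exactly $j$ sites that meet $B_{Rj}$. There are at most $C_Rj^nC_n^j$ of them. Each has $2^j$ subsets, and a subset with at least $\nu j$ sites lies in $X$ with probability at most $\delta^{\nu j/(2k+1)^n}$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{lem:OP}
Let the sites of $\N^n$ be open independently with probability $1-\delta$. The probability that an open path with steps in $\{e_1,\dots,e_n\}$ leads from $0$ to $g$ tends to $1$ as $\delta\to0$, uniformly over $g$ with $\max g_i\le3\min g_i$. In particular, so does the probability of an infinite open path from $0$.
\end{lemma}

\begin{proof}
For $n=2$ and any bounded ratio of the coordinates, this is the contour argument of \cite[Section 10]{Du}. There are at most $Cm3^m$ contours of length $m$ separating two opposite corners of the rectangle, and a blocking contour forces $cm$ given sites to be closed. For $n\ge3$, write $g=\sum_i(\lceil g_i/2\rceil e_i+\lfloor g_{i+1}/2\rfloor e_{i+1})$ with cyclic indices, and concatenate $n$ planar paths.
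\end{proof}

We apply Lemma \ref{lem:OP} to successive trials which succeed with conditional probability at least $1-\delta$ given the past. Such trials can be coupled so as to dominate independent ones.

\section{Examples of Random Environments}\label{sec:ex}

\begin{example}[Sign-changing velocity]
With $h_0=|p|$ and $b=0$, \eqref{eq:HJ} is the equation of \cite{CST}. The sets $\{\pm a_0>0\}$ are arbitrary apart from (A1) and (A2). For $q=1$ the velocity is the truncated signed distance of site percolation, as in the first example of \cite{CST}.
\end{example}

\begin{example}[Compressible G-equation]
Take $a_0\equiv1$ and $h_0=c(y)|p|+V(y)\cdot p$, where $c\ge0$ and $V$ are bounded and Lipschitz and satisfy (A1). There is no restriction on the size, the mean or the divergence of $V$, so the drift may create traps and one-way passages. Seen from $\{a>0\}$, the negative inclusions are impenetrable particles and the positive ones are spots of higher flame speed.
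\end{example}

\begin{example}[Control systems]
A system $\dot\gamma=f(\gamma,\alpha)$ with bounded Lipschitz random vector fields corresponds to $h_0(p,y)=\sup_\alpha(-f(y,\alpha)\cdot p)$. No bracket condition is needed. This includes networks of one-way channels with finitely dependent orientations. For a shape theorem in a particular independent lattice model of this kind, see \cite{BHH}.
\end{example}

\begin{example}[Failure without inclusions]
Let $n=2$ and $q=0$. Join each $z\in\Z^2$ to $z+e_1$ or to $z+e_2$, according to independent fair coins. The resulting coalescing random walks form a single tree $\mathcal T$, and the dual graph is a tree of the same kind. Put $h=|p|$ and $a=\frac14-\dist_\infty(\cdot,\mathcal T)$.

For $0\le\delta<\frac14$ the sets $\{\pm a>\delta\}$ are tubes around the two trees, so they are connected. Along the rays from the origin their gaps in $B_R$ have length $O(\log R)$, uniformly in the direction, because a segment crosses one of polynomially many sequences of lattice edges. Thus the hypotheses (S1)--(S3) of \cite{CST} hold, with lattice translations as in the examples there.
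\end{example}

\begin{proposition}
In this medium let $u_0(x)=x_1+x_2$. There is no constant $c$ such that, in probability, $u^\eps(0,1)\to-c$ and $\inf_{B_1}(u^\eps(\cdot,1)-u_0)\ge-c-o(1)$.
\end{proposition}

\begin{proof}
Suppose there is one. Put $t=1/\eps$, call $u_0(y)$ the level of $y$, and let $z_j$ be the vertex of level $j$ on the walk from $0$. We use the control formula \eqref{eq:control}. Descending along $\mathcal T$ from $z_{\lfloor t/4\rfloor}$ shows that $c\ge1/4$.

Fix a small $\alpha>0$. With probability tending to one, a trajectory from $0$ reaches level $-ct+o(t)$ by time $t$. It cannot meet the square of side $1/2$ centered at $z_{\lfloor\alpha t\rfloor}$, since from there it would descend by $(c+\alpha)t-o(t)$. Hence some walk starting at level $-\lfloor t/5\rfloor$ passes through $z_{\lfloor\alpha t\rfloor}$.

By the usual estimates for coalescing simple random walks, the expected number of vertices of level $0$ whose walks pass through $z_{\lfloor\alpha t\rfloor}$ is at most $C\sqrt{\alpha t}$. Independently of this, each of them is visited from level $-\lfloor t/5\rfloor$ with probability at most $C/\sqrt t$. The event therefore has probability at most $C\sqrt\alpha$, a contradiction.
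\end{proof}

The same proof applies with $0$ replaced by any vertex, so Theorem \ref{thm:main} is false for $q=0$. The example also shows that (S1)--(S3) do not suffice for the locally uniform convergence stated in the arXiv version of \cite{CST}. We use no result of that paper.

\section{The Metric Problem}\label{sec:metric}

Since $d_+\le-d_-$, the function $a$ is the median of $d_+$, $a_0$ and $-d_-$. Hence $-u^\eps$ solves the problem associated with $-a_0$, $h_0(-p,y)$ and $-\sigma$, and it is enough to study the positive phase. We drop the subscript $+$ from $U$, $\theta$, $W$ and $\ovl H$.

\subsection*{Paths and reachable sets}
It is convenient to let trajectories slow down. Put
\[
F(y)=\{-sv:\ 0\le s\le\max\{a(y),0\},\ v\in\cK(y)\},
\]
and call a Lipschitz curve a \emph{path} if $\dot\gamma\in F(\gamma)$ a.e. The sets $F(y)$ are compact and convex, and they are Lipschitz in $y$. After a change of the unit of time, $F(y)\subset\ovl B_{1/2}$. The following properties are read off from \eqref{eq:coef}.
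\begin{enumerate}
\item[(P1)] There is an integer $\rho\ge1$ such that the restrictions of $F$ to two families of cells are independent if the corresponding sites are at $\ell^\infty$-distance more than $\rho$.
\item[(P2)] The sets $F(y)$ increase with the colors.
\item[(P3)] If $d_+(y)=1$, then $a(y)=1$ and $\cK(y)\supset\ovl B_{c_0}$. We call such a $y$ a \emph{resting point}.
\item[(P4)] A nonconstant path never meets $\{a\le0\}$, which contains $D_-$. This follows from Gronwall's lemma.
\end{enumerate}
Let $\cR_t(x)$ be the set of endpoints of paths from $x$ of duration at most $t$, and $\cR_t^\circ(x)$ the set of resting points in it. Both increase with $t$ and with the colors.

Call $v\in\R^n$ \emph{attainable} if, for every $\alpha>0$,
\[
\limsup_{t\to\infty}\bP\big[\text{some path has }\gamma(0)\in B_t\text{ and }|\gamma(t)-\gamma(0)-tv|\le\alpha t\big]>0 .
\]
The attainable velocities form a compact set containing $0$. We let $W=W_\lambda$ be its convex hull. The extreme points of $W$ are attainable. By (P2), $W_\lambda$ and $\theta=\theta(\lambda)$ are nondecreasing in $\lambda$, so they have countably many discontinuities. We let $\mathcal N$ be the set of these discontinuities, for both phases.

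\subsection*{The upper bound}
For an integer $N\ge\rho$, a block $Nz+[0,N]^n$ is \emph{$\alpha$-bad} if some path of duration $s\le2N$, starting within distance $2N$ of it, has $\dist(\gamma(s)-\gamma(0),sW)\ge\alpha N$. These events have range of dependence $C_n$ in $z$, and
\begin{equation}\label{eq:bad}
\lim_{N\to\infty}\bP[\text{a given block is $\alpha$-bad}]=0 .
\end{equation}
Indeed, since speeds are bounded, it suffices to check finitely many positive values of $s/N$. The velocities in $\ovl B_1$ at distance at least $\alpha/4$ from $W$ are covered by finitely many balls for which the above limsup vanishes. The starting points are covered by boundedly many integer translates of $B_s$.

For $\delta\le1/2$, a \emph{$\delta$-path} is a curve with $\dot\gamma\in F(\gamma)+\ovl B_\delta$.

\begin{proposition}\label{prop:upper}
For each $\alpha>0$ there is $\delta>0$ such that almost surely, for each $R$ and all large $t$, every $\delta$-path starting in $B_{Rt}$ satisfies
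\[
\gamma(s)-\gamma(0)\in sW+B_{\alpha t}\qquad\text{for }0\le s\le t .
\]
\end{proposition}

\begin{proof}
By using a finite net of directions and decreasing $\alpha$, it suffices to fix a unit vector $p$, put $m=\max_{v\in W}p\cdot v\ge0$, and show that $p\cdot(\gamma(s)-\gamma(0))\le ms+C_n\alpha t$.

Define bad blocks with $\delta$-paths in place of paths. By the Arzel\`a--Ascoli theorem, these events decrease to the original ones as $\delta\downarrow0$. By \eqref{eq:bad} we can choose $N$, and then $\delta$, so that Lemma \ref{lem:animal} applies to them with $\nu=\alpha^2$.

Cut $\gamma|_{[0,s]}$ at the first times at which $p\cdot(\gamma-\gamma(0))$ reaches the multiples of $(m+2\alpha)N$. A complete piece that starts in a block which is not bad lasts longer than $N$. The curve meets a connected family of at most $C_nt/N$ blocks, and at most $C_n/\alpha$ pieces start in each. So at most $C_n\alpha t/N$ pieces start in bad blocks, and
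\[
p\cdot(\gamma(s)-\gamma(0))\le(m+2\alpha)N\Big(\frac sN+\frac{C_n\alpha t}N+1\Big)\le ms+C_n\alpha t.\qedhere
\]
\end{proof}

\subsection*{Straight paths}
An attainable velocity need only appear with small probability and along a sequence of scales. We show that an exposed one appears at every large scale, in any prescribed thin tube.

\begin{proposition}\label{prop:straight}
Let $v\ne0$ be an exposed point of $W$ and $0<\alpha\le1$. For $z\in\Z^n$ let $E_z$ be the event that some path satisfies $|\gamma(t)-z-tv|\le\alpha N$ for $0\le t\le N$. Then $\bP[E_z]\ge1/2$ for all large integers $N$.
\end{proposition}

\begin{proof}
Choose $p$ with $p\cdot v=1>p\cdot v'$ for all $v'\in W\setminus\{v\}$. This is possible because $0\in W$. Call a path \emph{$(\alpha,N)$-straight} if $|\gamma(t)-\gamma(0)-tv|\le\alpha N$ on $[0,N]$.

\emph{Step 1. There is $\delta_0>0$, independent of $\alpha$, such that for large $N$ an $(\alpha,N)$-straight path starts in $[0,N]^n$ with probability at least $\delta_0$.}

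Let $\zeta>0$ be small and $N$ large. The constants $c,C$ below depend only on $p$ and $n$. Since $v$ is attainable, with positive probability there are arbitrarily large $t$ and paths from $B_t$ with $p\cdot(\gamma(t)-\gamma(0))\ge(1-\zeta)t$. Cut such a path at the first times at which $p\cdot(\gamma-\gamma(0))$ reaches the multiples of $N$.

By \eqref{eq:bad} and Lemma \ref{lem:animal}, at least $(1-3\zeta)t/N$ complete pieces start in blocks that are not $\zeta$-bad. Each of these lasts at least $(1-|p|\zeta)N$. As the total duration is $t$, at least $t/(2N)$ of them last at most $(1+C\zeta)N$. Parametrize one of the latter by $[0,s_1]$. For $s\le s_1$ we have $\gamma(s)-\gamma(0)\in sW+B_{\zeta N}$ and
\[
p\cdot(\gamma(s)-\gamma(0))=N-p\cdot(\gamma(s_1)-\gamma(s))\ge s-C\zeta N .
\]
Since $v$ is the only maximizer of $p$ on $W$, this piece, prolonged by waiting if necessary, is $(\alpha,N)$-straight when $\zeta$ is small enough.

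Thus $ct/N$ of the at most $C_nt/N$ blocks met by $\gamma$ contain the starting point of a straight path. By Lemma \ref{lem:animal}, this is impossible if the probability in question is below some $\delta_0=\delta_0(p,n)$.

\emph{Step 2.} Fix integers $J\ge4/|v|$ and $k$. Consider an $(\alpha/(4kJ),kJN)$-straight path that starts in $[0,kJN]^n$. Its starting point is within $\alpha N/4$ of a point $y$ in a fixed grid of $(C_nkJ/\alpha)^n$ points. The path then realizes $E_{z_i}$ for $0\le i<k$, where $z_i$ is a site nearest to $y+iJNv$. These $k$ events are independent for large $N$. Hence $\delta_0\le(C_nkJ/\alpha)^n\bP[E_0]^k$, and the claim follows by taking $k$ large.
\end{proof}

\section{The Homogenization of the Metric Problem}\label{sec:shape}

\begin{theorem}[Shape theorem]\label{thm:shape}
Let $\lambda\notin\mathcal N$ and $\theta(\lambda)>0$. Then $W_\lambda$ has nonempty interior. For almost every $x$, almost surely on $\{x\in U\}$, both $t^{-1}(\cR_t(x)-x)$ and $t^{-1}(\cR^\circ_t(x)-x)$ converge to $W_\lambda$ in the Hausdorff distance as $t\to\infty$.
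\end{theorem}

The proof is preceded by five lemmas. Since $\theta$ is continuous at $\lambda$, we can fix $\mu'<\mu<\lambda$ with $\theta(\mu')>0$, and with $\mu$ as close to $\lambda$ as we wish. In the lemmas, $F$ and its paths refer to the parameter $\mu$. We write $U^\mu$ for the corresponding set $U$.

\subsection*{Marks and explorations}
Choose $\eta>0$ with $q\mu+\eta\le q\lambda$ and $(1-\eta)(1-\mu)\ge1-\lambda$. If each cell is repainted with color $1$ independently with probability $\eta$, the resulting colors are stochastically smaller than those of parameter $\lambda$.

A \emph{mark} of radius $R$ at $z$ repaints all the cells of $Q(z,R+1)$ with color $1$, so that $Q(z,R)$ consists of resting points. There is $\beta_R>0$ such that independent marks of probability $1-e^{-\beta_R}$ are dominated by independent repainting with probability $\eta/3$. To see this, attach a coin of probability $\eta/(3(2R+3)^n)$ to each pair formed by a site $z$ and a cell of $Q(z,R+1)$, and mark $z$ when all its coins succeed.

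We use three independent families of marks, independent of $F$. Their radii are $\rho$, $R_1$ and $R_2$, where the last two will be chosen later. In each family we represent the marks at a site by a unit rate Poisson process on $[0,\beta_R]$, the \emph{budget} of the site. To \emph{spend} $s$ at $z$ means to inspect the next unused interval of length $s$. A mark is found with probability $1-e^{-s}$, independently of the past. The medium with all the marks applied is the \emph{repainted medium}.

Fix a starting point $x$. We construct a growing finite set $K\subset\Z^n$ with labels $t(z)$ such that, in the repainted medium, a path from $x$ reaches $Q_z$ by time $t(z)$. A cell is \emph{free} if its site is at $\ell^\infty$-distance more than $\rho$ from $K$. A \emph{round} with radius $R\ge\rho$, compact domain $D$, duration $T$ and cost $s$ consists of the following operations.
\begin{enumerate}
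\item Spend $s$ at each $z\in K$ for which $Q(z,R)$ meets $D$.
\item For each mark found, add the cells of $Q(z,R)$ to $K$.
\item Add all the free cells met by paths of duration at most $T$ that start in these cubes and stay both in $D$ and in the union of the free cells. Here ``free'' refers to the beginning of the round.
\end{enumerate}
By (P2) and (P3), the new cells can be given the largest label of the inspected sites plus $T+C_nR/c_0$.

The set $A$ of free cells found in (3) is unchanged if $F$ is modified outside these cells. Indeed, a path of the modified medium as in (3), stopped on first meeting another free cell, would be a path of the original medium. Therefore each of the countably many possible histories is determined by the inspected marks and by $F$ on the cells of the current set $K$. By (P1),
\begin{equation}\label{eq:fresh}
\text{given the history, $F$ has its unconditioned law on the free cells.}
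\end{equation}

A \emph{procedure} is a finite, adaptively chosen sequence of rounds. It \emph{acts in} a set if all the sites that it inspects or adds lie in that set. It \emph{takes time $\tau$} if the new labels exceed the largest old label in that set by at most $\tau$. Procedures that act in disjoint sets, run one after the other, take together only the largest of their times.

\subsection*{Cuts}
For a deterministic family $\Gamma$ of curves in a bounded set, let $\cut(\Gamma)$ be the least number of cells whose union meets every member of $\Gamma$ that is a path. Put $\kappa(\Gamma)=\bE[\cut(\Gamma)]$. This quantity is invariant under integer translations, and $\kappa(\Gamma\cup\Gamma')\le\kappa(\Gamma)+\kappa(\Gamma')$.

\begin{lemma}\label{lem:gate}
For all integers $R\ge\rho$ and $M\ge1$ there is $M'$ with the following property. Fix the history and a set $Z$. Let $\Gamma$ be a family of curves in $D$, of duration at most $T$, each of which starts in $K^R$ and has an arc of diameter at least $M'$ in $Z$. Then, after a round with radius $R$, domain $D$, duration $T$ and cost $s$, the event
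\begin{equation}\label{eq:rich}
\#\{z\in K:\ Q(z,R)\cap Z\ne\emptyset\}\ge M
\end{equation}
has conditional probability at least $\bE\big[1-\exp\big(-s(2R+1)^{-n}\cut(\Gamma)\big)\big]$, where the expectation refers to the unconditioned law.
\end{lemma}

\begin{proof}
We may assume that \eqref{eq:rich} fails before the round. By \eqref{eq:fresh}, the restriction of $F$ to the free cells extends to a medium $\tilde F$ that has the unconditioned law and is independent of the unused marks. Let $\gamma\in\Gamma$ be a path of $\tilde F$.

Some coordinate ranges over an interval of length $M'/\sqrt n$ along the arc of $\gamma$ in $Z$. Fewer than $M$ cubes $Q(z,R)$ with $z\in K$ meet $Z$. If $M'=\sqrt nM(M+2R+3)$, their projections miss a subinterval of length $M$. Hence $\gamma$ has an arc in $Z\setminus K^R$ that meets at least $M$ cells.

Follow $\gamma$ backwards from this arc until it first meets $K^R$, say in $Q(z,R)$ with $z\in K$, and call $z$ a \emph{gate}. The portion of $\gamma$ from there to the end of the arc lies in free cells, so it is a path of $F$. A mark at $z$ therefore produces \eqref{eq:rich}. Every path of $\tilde F$ in $\Gamma$ meets the cube of a gate, so there are at least $(2R+1)^{-n}\cut(\Gamma)$ gates, the cut being computed for $\tilde F$.
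\end{proof}

The next lemma is the only place where we need the negative inclusions.

\begin{lemma}\label{lem:cut}
For each $k\in\N$ there is $\ell\ge1$ such that, for every bounded open set $O\supset\ovl B_\ell$, the family of curves that start in $B_\ell$ and end on first meeting $\partial O$ has $\kappa\ge k$.
\end{lemma}

\begin{proof}
Repaint each cell with color $-1$ independently with probability $\nu$. For small $\nu>0$ the new colors dominate those of parameter $\mu'$. If all the cells of a minimal cut are repainted, then by (P2) and (P4) no path from $B_\ell$ leaves $O$. Therefore
\[
\nu^{2k}\,\bP[\cut\le2k]\le\bP[U^{\mu'}\cap B_\ell=\emptyset].
\]
By ergodicity and $\theta(\mu')>0$, the right side is at most $\nu^{2k}/2$ for large $\ell$.
\end{proof}

\subsection*{Independent directions}
Lemma \ref{lem:cut} does not say where the paths go. We now find an ellipsoid whose exits are well distributed relative to its own shape. Directions in which this ellipsoid stays thin will be crossed by jumps $w_i$ of bounded length, supplied by marks.

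\begin{lemma}\label{lem:frame}
For each $k\in\N$ and each small $\zeta>0$ there are $\ell\ge1$ and $A\ge(\ell+\rho)/\zeta$ with the following property. For every $M'$ there are $T>0$, vectors $w_1,\dots,w_n\in\ovl B_A$ and an invertible matrix $\Theta$ such that
\[
|y|_\Theta:=|\Theta^{-1}y|_\infty\le C_n|y|/A\qquad\text{and}\qquad\kappa(\Gamma_i)\ge k\quad(1\le i\le n).
\]
Here $\Gamma_i$ consists of the curves of duration at most $T$ that start in $B_\ell$, stay in $\{|y|_\Theta\le C_n\}$, and have an arc of diameter at least $M'$ in
\[
Z_i=\{y:\ |y+w_i-\Theta e_i|_\Theta\le C_n\zeta\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. A fixed point.} For a positive definite matrix $\Sigma$ let $O_\Sigma=\Sigma^{1/2}B_1$. Call $\xi\in2O_\Sigma\setminus\frac12O_\Sigma$ an \emph{exit} of $\Sigma$ if the curves that start in $B_\ell$, stay in $2O_\Sigma$ and end in $\xi+\zeta O_\Sigma$ have $\kappa\ge k$.

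The boundary $\partial O_\Sigma$ is covered by sets $\xi+\frac\zeta2O_\Sigma$ with $\xi\in\partial O_\Sigma$, whose number depends only on $n$ and $\zeta$. By Lemma \ref{lem:cut} and the subadditivity of $\kappa$, we can fix $\ell$ so that, for each $\Sigma\ge4\ell^2I$, the curves from $B_\ell$ that first meet $\partial O_\Sigma$ in one particular set of this cover have $\kappa\ge k$. The center of that set is an exit of every matrix close enough to $\Sigma$.

For $N\ge1$ consider the compact convex set of symmetric matrices
\[
\mathcal M_N=\{\Sigma\ge4\ell^2I:\ \operatorname{tr}\Sigma=4n\ell^2+N\}.
\]
It carries a finite continuous partition of unity $(\chi_j)$, with points $\xi_j$ such that $\xi_j$ is an exit of $\Sigma$ whenever $\chi_j(\Sigma)>0$. By Brouwer's theorem the map
\[
\Sigma\longmapsto4\ell^2I+N\,\frac{\sum_j\chi_j(\Sigma)\,\xi_j\otimes\xi_j}{\sum_j\chi_j(\Sigma)|\xi_j|^2}
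\]
has a fixed point $\Sigma=\Sigma_N\in\mathcal M_N$. Thus
\begin{equation}\label{eq:fixed}
\Sigma=4\ell^2I+\sum_jm_j\,\xi_j\otimes\xi_j,
\end{equation}
where we keep only the terms with $m_j>0$, so that the $\xi_j$ are exits of $\Sigma$. Multiplying by $\Sigma^{-1}$, taking traces and using $|\Sigma^{-1/2}\xi_j|\ge1/2$, we get $\sum_jm_j\le4n$.

\emph{Step 2. Short and long axes.} Along a sequence $N\to\infty$, each ordered eigenvalue of $\Sigma_N$ either stays bounded or tends to infinity, and the largest one tends to infinity. Choose $S\ge2\ell+\rho$ such that the bounded ones are at most $S^2$. Put $A=S/\zeta$ and $\Lambda=(\Sigma_N+A^2I)^{1/2}$. Then $O_\Sigma$ and $B_A$ are contained in $\Lambda B_1$. Given $M'$, for large $N$ in the sequence we have
\begin{equation}\label{eq:close}
y,y'\in2O_\Sigma,\quad|y-y'|\le M'\quad\Longrightarrow\quad|\Lambda^{-1}(y-y')|\le5\zeta .
\end{equation}
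Indeed, the short axes contribute at most $4S/A$, and the long ones contribute $o(1)$.

\emph{Step 3. A basis.} By \eqref{eq:fixed}, every unit vector $e$ satisfies
\[
1=(4\ell^2+A^2)|\Lambda^{-1}e|^2+\sum_jm_j(e\cdot\Lambda^{-1}\xi_j)^2 .
\]
So either $A|\Lambda^{-1}e|\ge1/2$, or $|e\cdot\Lambda^{-1}\xi_j|\ge c_*:=(8n)^{-1/2}$ for some $j$. The set $J=\{j:|\Lambda^{-1}\xi_j|\ge c_*\}$ is nonempty for large $N$, as we see by taking $e$ along the longest axis. Consequently the set
\[
Y=\{\Lambda^{-1}(\xi_j+w):\ j\in J,\ |w|\le A\}\subset\ovl B_3
\]
satisfies $\max_{v\in Y}|e\cdot v|\ge c_*$ for every unit vector $e$. Choose successively $v_i=\Lambda^{-1}(\xi_{j_i}+w_i)\in Y$ at distance at least $c_*$ from the span of the previous ones. The matrix $V$ with columns $v_i$ has $|\det V|\ge c_*^n$, and so $|V^{-1}|\le C_n$. Put $\Theta=\Lambda V$. Then $\Theta e_i=\xi_{j_i}+w_i$ and $|y|_\Theta\le C_n|\Lambda^{-1}y|$.

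Consider a curve in the family that defines the exit $\xi_{j_i}$. After multiplication by $\Lambda^{-1}$, its endpoints are at distance at least $c_*-2\zeta>5\zeta$. By \eqref{eq:close}, the endpoints themselves are more than $M'$ apart. Its final arc, starting from the last time it is at distance $M'$ from its endpoint, lies in $\xi_{j_i}+\Lambda\ovl B_{6\zeta}\subset Z_i$, again by \eqref{eq:close}. This gives $\kappa(\Gamma_i)\ge k$ if the duration is not restricted.

Since only finitely many cells are involved, the cut of the curves of duration at most $T$ increases to the unrestricted cut as $T\to\infty$. We conclude by running the argument with $k+1$ in place of $k$.
\end{proof}

\subsection*{Spreading}
We say that $K$ has a \emph{seed} at $y\in\Z^n$ if it contains all the cells that meet $B_\ell(y)$.

\begin{lemma}\label{lem:spread}
For all $\delta>0$ and $m\in\N$ there are $\ell$, radii $R_2\ge R_1\ge\ell+\rho+1$, a constant $\tau$ and an invertible matrix $\Xi$, with norm $\|y\|=|\Xi^{-1}y|_\infty$, such that the following holds. Given a seed at $y$ and an integer $r\ge1$, there is a procedure that
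\begin{enumerate}
\item[(i)] uses only the first two families of marks, and at most $1/m$ of each budget;
\item[(ii)] acts in $\{z:\|z-y\|\le C_nr\}$ and takes time $\tau r$;
\item[(iii)] for each site $z\in y+\Xi[r,3r]^n$, achieves $Q_z\subset K^{R_2}$ with conditional probability at least $1-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. One move.} We choose the constants in the following order. Let $\zeta$ be small and $m'=C_nm$. Choose $k$ with $\exp(-\beta_\rho k/(2m'(2\rho+1)^n))\le\zeta$. Take $\ell$ and $A$ from Lemma \ref{lem:frame}, and put $R_1=\lceil A+\ell\rceil+2$. Choose $M$ with $\exp(-M\beta_{R_1}/m')\le\zeta$. Take $M'$ from Lemma \ref{lem:gate} with $R=\rho$. Finally take $\Theta$, $T$ and the $w_i$ from Lemma \ref{lem:frame}.

Suppose that there is a seed at $y'$, and fix $i$. Run rounds with radius $\rho$, domain $y'+\{|\cdot|_\Theta\le C_n\}$ and duration $T$, of total cost $\beta_\rho/m'$. Take the cost $s$ of each round so small that $s\cut(\Gamma_i)\le1$ surely. We apply Lemma \ref{lem:gate} to $y'+\Gamma_i$ and $Z=y'+Z_i$, and use $1-e^{-t}\ge t/2$ on $[0,1]$. Each round achieves \eqref{eq:rich} with conditional probability at least $sk/(2(2\rho+1)^n)$, whatever the outcome of the earlier rounds. All the rounds therefore fail with probability at most $\zeta$.

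Next run a round with radius $R_1$, domain $y'+Z_i$, duration $0$ and cost $\beta_{R_1}/m'$. Except with probability $\zeta$, one of the $M$ sites $z$ in \eqref{eq:rich} is marked. This creates a seed at a site $y''$ nearest to $z+w_i$, and
\[
|y''-y'-\Theta e_i|_\Theta\le C_n\zeta .
\]
We call this procedure a \emph{move}. It succeeds with conditional probability at least $1-2\zeta$, acts within $|\cdot|_\Theta$-distance $C_n$ of $y'$, and takes a bounded time.

\emph{Step 2. Iteration.} Define $\Xi$ by $\Xi e_i=\Theta(\mathbf e+e_i)$. The norms $\|\cdot\|$ and $|\cdot|_\Theta$ are comparable up to a factor $C_n$. Say that $g\in\N^n$ is \emph{reached} once we have assigned to it a seed $y_g$ with $|y_g-y-\Xi g|_\Theta\le1$. We start with $y_0=y$.

If $g$ is reached, then $\Theta^{-1}(y+\Xi(g+e_i)-y_g)\in[0,3]^n$ for each $i$. Round the coordinates of this vector to the nearest integers, and perform the corresponding moves from $y_g$, at most $3n$ of them, stopping at the first failure. If all succeed, the final error is at most $\frac12+C_n\zeta\le1$, so $g+e_i$ is reached. Declare $g$ open if this succeeds for every $i$. This has conditional probability at least $1-C_n\zeta$.

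Treat the reached sites with $|g|_1\le3nr$ in order of increasing $|g|_1$. Each generation splits into $C_n$ groups within which the procedures act in disjoint sets, so the total time is at most $\tau r$. Each site of $\Z^n$ is involved in at most $C_n$ moves, which gives (i). By Lemma \ref{lem:OP}, each $g\in[r,3r]^n$ is reached with probability at least $1-\delta$ if $\zeta$ is small. This gives (iii) when $R_2$ is large enough.
\end{proof}

\subsection*{Using the straight paths}
Spreading is slow, but it produces a set of positive density. By \eqref{eq:fresh}, the straight paths of Proposition \ref{prop:straight} cannot avoid such a set. Fix the constants of Lemma \ref{lem:spread}. Say that the block $\{z:\|z-y\|\le r\}$ is \emph{filled} if $Q_z\subset K^{R_2}$ for at least half of its sites.

\begin{lemma}\label{lem:ride}
Let $v\ne0$ be an exposed point of $W_\mu$, let $\alpha,\delta>0$ and $m'\in\N$. For all large $N$, with $r=\lfloor\alpha N\rfloor$, the following holds. If the block centered at $y$ is filled, there is a procedure that
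\begin{enumerate}
\item[(i)] uses only the third family of marks, and at most $1/m'$ of each budget;
\item[(ii)] acts in the tube $\{y+tv+z:0\le t\le N,\ \|z\|\le4r\}$ and takes time $(1+\alpha)N$;
\item[(iii)] with conditional probability at least $1-\delta$, finds a mark, and hence a seed, at a site $z$ with $\|z-y-Nv\|\le4r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\beta_{R_2}/(2m')$, choose $M$ with $e^{-sM}\le\delta/2$, and take $M'$ from Lemma \ref{lem:gate} with $R=R_2$. Let $D$ be the tube in (ii) with $3r$ in place of $4r$, and let $Z=\{z:\|z-y-Nv\|\le3r\}$. Let $\Gamma$ consist of the curves in $D$ of duration $N$ that start in $K^{R_2}$ and have an arc of diameter at least $M'$ in $Z$. We claim that $\cut(\Gamma)\to\infty$ in probability under the unconditioned law as $N\to\infty$, uniformly over the deterministic sets $K$ that fill the block.

Fix $k$. Consider the events $E_z$ of Proposition \ref{prop:straight}, with a small width parameter $\alpha'$ in place of $\alpha$. On $E_z$, let $X_z$ be the lexicographically first cell that contains the starting point of a path realizing $E_z$. By stationarity, for every site $z'$,
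\[
\sum_z\bP[E_z,\ X_z=z']=\bP[E_0]\ge\tfrac12 .
\]
Sum this over the sites $z'$ of the block with $Q_{z'}\subset K^{R_2}$. For small $\alpha'$, only sites with $\|z-y\|\le2r$ contribute. Hence a fraction $c_n$ of these sites satisfy
\begin{equation}\label{eq:hit}
\bP[E_z,\ Q_{X_z}\subset K^{R_2}]\ge c_n .
\end{equation}
A cylinder of radius $3\alpha'N$ contains an arbitrarily small fraction of the sites with $\|z-y\|\le2r$, if $\alpha'$ is small and $N$ is large. We can therefore pick $k$ sites satisfying \eqref{eq:hit} whose lines $z+\R v$ are at least $3\alpha'N$ apart.

For large $N$ the $k$ events in \eqref{eq:hit} are independent, and no cell meets two of the corresponding paths. These paths belong to $\Gamma$, because their final arcs of duration $4\alpha'N/|v|$ lie in $Z$ and have diameter at least $2\alpha'N$. So $\cut(\Gamma)$ dominates a binomial variable with parameters $k$ and $c_n$. As $k$ is arbitrary, the claim follows.

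By Lemma \ref{lem:gate}, a single round with domain $D$, duration $N$ and cost $s$ now achieves \eqref{eq:rich} with probability at least $1-\delta/2$. A second round with domain $Z$, duration $0$ and cost $s$ finds the required mark, except with probability $\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
\emph{Step 1. Nonempty interior.} Start from $x=0$ with $K=\{0\}$. With positive probability there is a mark of radius $R_2$ at $0$, and hence a seed. Lemma \ref{lem:spread} with $\delta=1/2$ then shows that each point of $(2\tau)^{-1}\Xi[1,3]^n$ is attainable in the repainted medium, and so for the parameter $\lambda$.

\emph{Step 2. Reduction.} The sets $\cR_t^\circ$ now refer to the parameter $\lambda$. We shall prove that, for all $x\in\R^n$, $u\in W_\mu$ and $\alpha_0>0$,
\begin{equation}\label{eq:lower}
\bP\Big[\limsup_{t\to\infty}t^{-1}\dist\big(x+tu,\cR_t^\circ(x)\big)\le\alpha_0\Big]\ge\bP[x\in U^\mu].
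\end{equation}
If $\alpha_0<|u|$, the event on the left implies $x\in U^\lambda$. Integrate over $x$ in a cell and let $\mu\uparrow\lambda$ with $u$ fixed. Since $\theta$ is continuous at $\lambda$, the event holds almost surely on $\{x\in U^\lambda\}$, for almost every $x$. We apply this to a countable set of nonzero $u\in\bigcup_{\mu<\lambda}W_\mu$ that is dense in $W_\lambda$, and let $\alpha_0\to0$. Together with Proposition \ref{prop:upper}, this proves the theorem.

The event in \eqref{eq:lower} is increasing, so we may work in the repainted medium. By Straszewicz's theorem, $W_\mu$ is the closed convex hull of its exposed points. Moreover $\cR^\circ_{st}\subset\cR^\circ_t$ for $s\le1$. It is therefore enough to treat
\[
u=\frac1k(v_0+\dots+v_{k-1})\ne0,
\]
where the $v_j$ are nonzero exposed points of $W_\mu$, possibly repeated. Extend $(v_j)$ periodically.

\emph{Step 3. Geometry.} There is an integer $G=G(n,k)\ge5$ such that, given any $k+1$ lines through $0$, some vector $f$ with $|f|_\infty\le G$ is at $\ell^\infty$-distance more than $8$ from all of them. Fix $\delta>0$, and apply Lemma \ref{lem:spread} with $m=C_nGk$. Choose $f$ for the lines spanned by $\Xi^{-1}u$ and the $\Xi^{-1}v_j$. From now on $c$ and $C$ may depend on all these choices, but not on the small number $\alpha$ or the large integer $N$. Put $r=\lfloor\alpha N\rfloor$. Given $y_{0,0}$, define
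\[
y_{j,i}=y_{0,0}+N\sum_{l<j}v_l+4Gjr\,\Xi\mathbf e+ir\,\Xi f,\qquad0\le i\le j .
\]
Call $(j,i)$ \emph{occupied} if the block of radius $r$ centered at $y_{j,i}$ is filled.

At stage $j$ we first apply Lemma \ref{lem:ride}, with $v=v_j$, at every occupied $(j,i)$. By the choice of $f$, the tubes of one stage are disjoint. For each $(j,i)$ at which this succeeds, we then apply Lemma \ref{lem:spread} to the resulting seed $z$, with $2Gr$ in place of $r$. Since $\|z-y_{j,i}-Nv_j\|\le4r$, the set $z+\Xi[2Gr,6Gr]^n$ contains the blocks centered at $y_{j+1,i}$ and $y_{j+1,i+1}$. By Markov's inequality, both become filled with conditional probability at least $1-4\delta$.

We check the budgets. For $j$ in a fixed class modulo $k$, the points $y_{j,i}$ lie in a translate of the lattice generated by $d=r\Xi f$ and $d'=kNu+4Gkr\Xi\mathbf e$. Since $\Xi f$ is not parallel to $u$, for small $\alpha$ we have
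\[
\|id+i'd'\|\ge c|i'|N\qquad\text{for all }i,i'\in\Z .
\]
Hence, for small $\alpha$, spreading procedures of different stages in the same class act in disjoint sets. Those of a single stage split into $C_nG$ groups, in each of which they act in disjoint sets. So the choice of $m$, which was made before that of $\Xi$, covers all of them and one more. The same inequality shows that each site lies in at most $C$ tubes. We choose $m'$ in Lemma \ref{lem:ride} so that these use at most half of the third budget.

\emph{Step 4. Conclusion.} Begin with the set $K$ of cells met by the $\mu$-paths from $x$ of duration at most $t_0$, all labeled $t_0$. This set is determined by $F$ on its own cells, so \eqref{eq:fresh} holds. On $\{x\in U^\mu\}$ its cardinality tends to infinity with $t_0$. Spend the other half of the third budget at all its sites. For large $t_0$, this finds a seed with probability at least $\bP[x\in U^\mu]-\delta$. One spreading procedure then fills a prescribed block, whose center we call $y_{0,0}$, with conditional probability at least $1-2\delta$.

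Now run the stages $j=0,1,\dots$. The successful pairs $(j,i)$ dominate the cluster of the origin in planar oriented site percolation with parameter $1-5\delta$. By Lemma \ref{lem:OP}, every stage finds a mark with probability at least $\bP[x\in U^\mu]-o(1)$ as $\delta\to0$.

Each stage increases the largest label by at most $(1+\alpha)N+C_nG\cdot2G\tau r\le(1+C\alpha)N$. A mark found at stage $j$ provides a resting point within distance $CN+C\alpha jN$ of $y_{0,0}+jNu$. Hence the limsup in \eqref{eq:lower} is at most $C\alpha$, which is less than $\alpha_0$ if $\alpha$ was chosen small enough. Letting $\delta\to0$ proves \eqref{eq:lower}.
\end{proof}

\section{The Effective Hamiltonian}\label{sec:H}

\begin{proof}[Proof of Theorem \ref{thm:H}]
The set $W$ has nonempty interior by Theorem \ref{thm:shape}. If $h_0$ is even, paths can be reversed, so $W=-W$ and $\ovl H$ is a norm. It remains to prove \eqref{eq:infsup}. Write $H(p,y)=\max\{a(y),0\}h(p,y)$. For $c\ge0$, the inequality $H(p,y)\le c$ is equivalent to $-p\cdot v\le c$ for all $v\in F(y)$.

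Let $c>\ovl H(p)$. Choose $\alpha>0$ with $\ovl H(p)+\alpha|p|\le c$, and take $\delta$ from Proposition \ref{prop:upper}. Let $T_\delta(y)$ be the least duration of a $\delta$-path from $0$ to $y$. This function is Lipschitz, $T_\delta(y)\ge|y|$, and $v\cdot DT_\delta(y)\le1$ for all $v\in F(y)$ at its points of differentiability. Thus $w(y)=-cT_\delta(y)-p\cdot y$ satisfies $H(p+Dw,y)\le c$ a.e. By Proposition \ref{prop:upper}, $y\in T_\delta(y)(W+B_\alpha)$ for large $|y|$. Hence $w(y)\le0$ for such $y$, and $w\in\cS^-$.

Conversely, let $w\in\cS^-$ satisfy $H(p+Dw,y)\le c$ a.e. Then $c\ge0$, because $H$ vanishes on $D_-$. Mollifying $w$ and integrating along a path, we obtain
\[
-p\cdot(y-x)\le ct+w(y)-w(x)\qquad\text{for all }y\in\cR_t(x).
\]
Almost surely there is a point $x\in U$ at which the conclusion of Theorem \ref{thm:shape} holds. Dividing by $t$ and letting $t\to\infty$ gives $\ovl H(p)\le c$.
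\end{proof}

\section{The Proof of Homogenization}\label{sec:proof}

We first record the control formula. Let $u_1$ and $u_2$ solve \eqref{eq:HJ} with $a$ replaced by $\max\{a,0\}$ and by $\min\{a,0\}$. These Hamiltonians are convex and concave, respectively. By their control formulas, $u_1=u_0$ where $a(x/\eps)\le0$, and $u_2=u_0$ where $a(x/\eps)\ge0$. The function $u_1+u_2-u_0$ therefore solves \eqref{eq:HJ} where $a\ne0$. It does so also where $a=0$, since it is constant in time there. By uniqueness it equals $u^\eps$. Thus, if $a(x/\eps)>0$,
\begin{equation}\label{eq:control}
u^\eps(x,t)=\min\{u_0(\eps\gamma(t/\eps)):\ \gamma\text{ is a trajectory with }\gamma(0)=x/\eps\},
\end{equation}
and the same formula holds with a maximum if $a(x/\eps)<0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A trajectory in $\{a>0\}$ is a path. Conversely, a path can be reparametrized into a trajectory of no greater duration, and by (P3) a trajectory can stay at a resting point. So, if $a(x/\eps)>0$,
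\begin{equation}\label{eq:sandwich}
\inf_{\eps\cR_{t/\eps}(x/\eps)}u_0\ \le\ u^\eps(x,t)\ \le\inf_{\eps\cR^\circ_{t/\eps}(x/\eps)}u_0 .
\end{equation}
By the Hopf--Lax formula, $\ovl u_+(x,t)=\min_{x+tW_+}u_0$. The uniform one-sided bound now follows from Proposition \ref{prop:upper}, and by symmetry it holds in the negative phase as well.

For $\alpha,S>0$ let $\mathcal G(\alpha,S)$ be the set of points $y$ of one of the following two kinds:
\begin{itemize}
\item $y\in U_\pm$, and for all $t\ge S$ the two rescaled sets of Theorem \ref{thm:shape} for the corresponding phase are within Hausdorff distance $\alpha$ of $W_\pm$;
\item $y\in U_0$, and all the trajectories from $y$ stay in $B_S(y)$.
\end{itemize}
This random set is stationary. By Theorem \ref{thm:shape} and the definition of $U_0$, its density $\bE|\mathcal G(\alpha,S)\cap Q_0|$ tends to $1$ as $S\to\infty$.

Let $\omega_0$ be the modulus of continuity of $u_0$, and let $x/\eps\in U_i$ and $t\le T$. If $x/\eps\in\mathcal G(\alpha,S)$, then \eqref{eq:control} and \eqref{eq:sandwich} give
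\[
|u^\eps(x,t)-\ovl u_i(x,t)|\le\omega_0(\alpha T+\eps S).
\]
At all other points the left side is at most $\omega_0(T)$, since speeds are at most $1/2$. By the ergodic theorem, the limsup of the integral in \eqref{eq:strong} is almost surely at most
\[
|B_R|\Big(\omega_0(2\alpha T)+\omega_0(T)\,\bE|Q_0\setminus\mathcal G(\alpha,S)|\Big).
\]
We let $S\to\infty$ and then $\alpha\to0$ along sequences. This proves \eqref{eq:strong} on an event of full probability that does not depend on $u_0$.

Finally, the ergodic theorem gives $\mathbf 1_{U_i}(\cdot/\eps)\stackrel{*}{\rightharpoonup}\theta_i$. By \eqref{eq:strong}, the locally bounded functions $u^\eps-\sum_i\mathbf 1_{U_i}(\cdot/\eps)\,\ovl u_i$ tend to zero in $L^1(B_R\times(0,T))$. The weak-$\star$ convergence follows.
\end{proof}

\end{document}
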